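# Sign change without vanishing: exact pair correlations at the Fermi surface in $t$-$J$ models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an identity that expresses the momentum-space Cooper pair correlation function of $t$-$J$ models through the momentum distribution and the structure factors. In the infinite inverse-square chain, this function changes sign exactly at $k_F$ for every doping above $1.4\%$, by a jump between nonzero values. For the nearest-neighbour model at $J=2t$, in any dimension, it tends to a step at low density, and it contains no condensate term at any density. In a weak $s$-wave pair field the same dilute model has a nearly maximal gap function on the Fermi surface, although double occupancy is strictly excluded.

---

Infinite repulsion forbids on-site pairs, so the gap function $\Delta_k=\langle c^\dagger_{k\uparrow}c^\dagger_{-k\downarrow}\rangle$ of a doped Mott insulator must average to zero over the Brillouin zone. Where it changes sign has been debated since the early work on the cuprates. The constraint has been used to argue for $d$-wave pairing [1]. Resonating valence bond (RVB) theory suggested instead an $s$-wave function whose node is the Fermi surface (FS) itself [2].

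Baskaran, Kanhere, Arjunwadkar and Basu [3] argued that strong repulsion is incompatible with a finite $\Delta_k$ on the FS. On clusters of 8 and 16 sites they computed

$$\Delta_{k,p}=\langle b_kb_p^\dagger\rangle,\qquad b_k^\dagger=\tfrac1{\sqrt2}\big(c^\dagger_{k\uparrow}c^\dagger_{-k\downarrow}-c^\dagger_{k\downarrow}c^\dagger_{-k\uparrow}\big).\tag{1}$$

They found that $\Delta_{k,0}$ changes sign near $k_F$, and inferred a node by assuming $\Delta_{k,p}\approx\Delta_k\Delta_p^*$. They later used the leading eigenvector of the pair density matrix [4], a method which in recent numerical work gives $d$-wave pairing for the $t$-$t'$-$U$ model [5]. On the exact side, pair order has recently been excluded in the half-filled Hubbard model [6]. At $J=2t$ the two-electron ground state is a Gutzwiller state [7]. The one-particle, spin and charge correlations of the inverse-square chain are also known [8–10]. To our knowledge, the function (1) has not been determined in the thermodynamic limit for any doped $t$-$J$ model.

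This letter settles its behaviour at the FS in several cases. Let $V$ be the number of sites and put $G(k)=V\Delta_{k,0}$. We obtain $G$ for the inverse-square chain at all dopings, and show that $G(k_F)\ne0$ in the half-filled nearest-neighbour chain. We then treat the doped nearest-neighbour model at $J=2t$ in every dimension, where we also control $\Delta_k$ itself. *In the doped cases solved here the sign change of Ref. [3] survives the thermodynamic limit, but it comes from the Fermi step of the momentum distribution and does not imply a node of the gap function.*

---

We work on a periodic cubic lattice with $V=L^d$ sites, $L\ge4$, in the space without double occupancy. Let $a_{x\sigma}$ be the projected electron operators and $a^\dagger_{k\sigma}=V^{-1/2}\sum_xe^{ik\cdot x}a^\dagger_{x\sigma}$. For $x\ne y$ define

$$B^\dagger_{xy}=\tfrac1{\sqrt2}\big(a^\dagger_{x\uparrow}a^\dagger_{y\downarrow}-a^\dagger_{x\downarrow}a^\dagger_{y\uparrow}\big),\qquad T_{xy}=\sum_\sigma\big(a^\dagger_{x\sigma}a_{y\sigma}+{\rm h.c.}\big),$$

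$$s_{xy}=B^\dagger_{xy}B_{xy}=\tfrac14n_xn_y-\mathbf S_x\cdot\mathbf S_y .$$

The Hamiltonian is $H=-\sum_{x<y}(t_{xy}T_{xy}+J_{xy}s_{xy})$. In a normalized state $\psi$, let $n=1-\delta$ be the density. Let $n_k$ be $\langle a^\dagger_{k\sigma}a_{k\sigma}\rangle$ averaged over $\sigma$ and $\pm k$, and put

$$N(q)=\frac1V\sum_{x,y}e^{iq\cdot(x-y)}\langle n_xn_y\rangle,\qquad S(q)=\frac1V\sum_{x,y}e^{iq\cdot(x-y)}\langle\mathbf S_x\cdot\mathbf S_y\rangle .$$

For $k\neq\pm p$ the two operators in (1) commute, so $\Delta_{k,p}=\langle b_p^\dagger b_k\rangle$. In this order $c$ may be replaced by $a$. From now on we therefore take $b_k=V^{-1}\sum_{x\ne y}e^{-ik\cdot(x-y)}B_{xy}$.

The basic identity is the following. *If $a^\dagger_{p\sigma}\psi=a^\dagger_{-p\sigma}\psi=0$ for both spins, then for all $k\ne\pm p$*

$$V\Delta_{k,p}=4n_k-2+n+\sum_\pm\Big[\tfrac14N(k\pm p)-S(k\pm p)\Big].\tag{2}$$

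To prove it, fix $x\ne y$ and write $r=x-y$. On these two sites $B\equiv B_{xy}=|0\rangle\langle s|$, where $|s\rangle$ is the singlet. Put $q^\dagger_\sigma=e^{ip\cdot x}a^\dagger_{x\sigma}+e^{ip\cdot y}a^\dagger_{y\sigma}$, and let $\bar q^\dagger_\sigma$ be the same operator with $p\to-p$. By the hypothesis,

$$\langle a^\dagger_{p\uparrow}a^\dagger_{-p\downarrow}B\rangle=\langle\{a^\dagger_{p\uparrow},[a^\dagger_{-p\downarrow},B]\}\rangle=\frac1V\big\langle q^\dagger_\uparrow\bar q^\dagger_\downarrow B+Bq^\dagger_\uparrow\bar q^\dagger_\downarrow-q^\dagger_\uparrow B\bar q^\dagger_\downarrow+\bar q^\dagger_\downarrow Bq^\dagger_\uparrow\big\rangle ,$$

since all other sites drop out of the bracket. Adding the same expression with $p\to-p$ and dividing by $\sqrt2$ gives $\langle b_p^\dagger B\rangle$.

Because $q^\dagger_\uparrow\bar q^\dagger_\downarrow+\bar q^\dagger_\uparrow q^\dagger_\downarrow=2\sqrt2\cos(p\cdot r)B^\dagger$, the first two terms contribute $2\cos(p\cdot r)(s_{xy}+|0\rangle\langle0|)$. For the other two we use

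$$\sqrt2B\bar q^\dagger_\downarrow=-|0\rangle\big(e^{-ip\cdot x}\langle y{\uparrow}|+e^{-ip\cdot y}\langle x{\uparrow}|\big),\qquad \sqrt2Bq^\dagger_\uparrow=|0\rangle\big(e^{ip\cdot x}\langle y{\downarrow}|+e^{ip\cdot y}\langle x{\downarrow}|\big).$$

They contribute $T_{xy}$, plus $\cos(p\cdot r)$ times the projector on one-electron states. Hence

$$V\langle b_p^\dagger B_{xy}\rangle=\big\langle T_{xy}+\cos(p\cdot r)\,(2-n_x-n_y)+2\cos(p\cdot r)\,s_{xy}\big\rangle .$$

Now apply $V^{-1}\sum_{x\ne y}e^{-ik\cdot r}$. The three terms give $4n_k-2n$, $\,2n-2$, and $n+\sum_\pm[\frac14N(k\pm p)-S(k\pm p)]$. Their sum is (2).

The hypothesis holds in three situations, in any dimension.

(a) At half filling it holds for every $p$, since no site is empty.

(b) For a Gutzwiller-projected Fermi sea it holds whenever $\pm p$ are occupied by both spins. This follows from the known relation $Pc^\dagger P=Pc^\dagger$ for the projector $P$ [11].

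(c) For the nearest-neighbour model at $J=2t$ it holds at $p=0$ in every grand-canonical ground state, as shown below. For the Bethe states of the chain this is a known highest-weight property [12].

In all three cases

$$G(k)=4n_k-2+n+\tfrac12N(k)-2S(k),\qquad k\ne0 .\tag{3}$$

---

We begin the applications in one dimension, with $t_{xy}=J_{xy}/2\propto\sin^{-2}[\pi(x-y)/V]$. At closed-shell fillings the ground state of this chain is the projected Fermi sea, with $k_F=\pi n/2$ [8]. We use three known results for $V\to\infty$. The function $n_k$ equals $1-n/2$ for $|k|<k_F$ and drops by $\sqrt\delta$ at $k_F$ [9]. For $0<q<2k_F$ the two structure factors are [10]

$$S(q)=-\tfrac34\ln\Big(1-\frac q\pi\Big),\qquad N(q)=\delta\,\kappa\Big(\frac q{2\pi\delta}\Big),$$

$$\kappa(\tau)=2\min(\tau,1)-\tau\ln\frac{2\tau+1}{\max(1,2\tau-1)} .$$

Equation (3) then gives

$$G(k)=1+\delta+\tfrac32\ln\Big(1-\frac k\pi\Big)+\frac\delta2\,\kappa\Big(\frac k{2\pi\delta}\Big),\qquad 0<k<k_F .\tag{4}$$

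The limits at $k_F$ from inside and outside are

$$G_{\rm in}=1+\delta+\tfrac32\ln\frac{1+\delta}2+\frac\delta2\,\kappa\Big(\frac{1-\delta}{4\delta}\Big),\qquad G_{\rm out}=G_{\rm in}-4\sqrt\delta .\tag{5}$$

*There is a doping $\delta_c\in(0.013,0.014)$ such that, for $\delta_c<\delta<1$, $G$ is positive throughout the Fermi sea and $G_{\rm in}>0>G_{\rm out}$. For $\delta<\delta_c$ both limits are negative, and $G$ has exactly one zero in $(0,k_F)$.*

To see this, note that $\kappa'$ falls from $2$ to $\frac43-\ln3>0$ on $[0,1]$ and is continuous at $\tau=1$. For $\tau>1$ we have $\kappa=1-\sum_{l\ge1}(2\tau)^{-2l}/(2l+1)$. Thus $\kappa$ is increasing and concave, with $0\le\kappa\le1$ and $\kappa'\le2$. It follows that (4) decreases strictly from $G(0^+)=1+\delta$. Also

$$\frac{dG_{\rm in}}{d\delta}=1+\frac3{2(1+\delta)}+\frac12\Big(\kappa-\tau\kappa'-\frac{\kappa'}4\Big)\ge\frac32 .$$

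Formula (5) gives $G_{\rm in}<0$ at $\delta=0.013$ and $G_{\rm in}>0$ at $\delta=0.014$. Finally,

$$G_{\rm out}\le1-\tfrac32\ln2+3\delta-4\sqrt\delta<-\sqrt\delta ,$$

which completes the proof.

At $\delta=1/8$, for example, $G$ jumps from $0.32$ to $-1.09$. At half filling its zero lies at $\pi(1-e^{-2/3})\approx0.487\pi$, too close to $\pi/2$ to be resolved on 16 sites.

The zero also misses the FS in the half-filled nearest-neighbour chain, one of the systems of Ref. [3]. *For every $J>0$ and all large $V$ divisible by four,*

$$-0.028<G(\pi/2)<-0.014 .\tag{6}$$

Here $\psi$ is the Heisenberg ground state. Put $\Gamma_r=(-1)^r\langle S^z_0S^z_r\rangle$ and $\Gamma''_r=\Gamma_{r-2}-2\Gamma_r+\Gamma_{r+2}$. By (3),

$$G(\pi/2)=1-6\sum_{l=0}^{V/2-1}(-1)^l\Gamma_{2l}=1+\frac32\sum_{l=0}^{V/2-1}(-1)^l\Gamma''_{2l}.\tag{7}$$

Reflection positivity [13] states that the matrix $(\Gamma_{i+j+1})_{0\le i,j<V/2}$ is positive semidefinite. Take any subsequence of sizes along which every $\Gamma_r$ converges. By Hamburger's theorem and boundedness, the limits are moments, $\Gamma_r=\int_{-1}^1\lambda^{r-1}d\nu(\lambda)$ for $r\ge1$, with $\nu\ge0$.

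The matrix $(\Gamma''_{i+j+3})_{0\le i,j\le V/2-3}$ is also positive semidefinite. So for $3\le r\le V-3$ we have $\Gamma''_r\ge0$ at odd $r$, and $2|\Gamma''_r|\le\Gamma''_{r-1}+\Gamma''_{r+1}$ at even $r$. For odd $r_0\ge3$, the odd terms with $r_0\le r\le V-r_0$ telescope to $2(\Gamma_{r_0-2}-\Gamma_{r_0})$. This vanishes when $V\to\infty$ and then $r_0\to\infty$. We may therefore take the limit in (7) term by term. Summing the geometric series gives

$$G(\pi/2)\to-\tfrac12+12I,\qquad I=\int\frac{\lambda\,d\nu}{1+\lambda^2}.$$

With $\lambda=\cos\vartheta$ and $z=\sqrt2-1$, the integrand equals $\sqrt2\sum_{l\ge0}(-1)^lz^{2l+1}\cos(2l+1)\vartheta$. Keeping three terms,

$$\Big|I-\sqrt2\big[z\Gamma_2-z^3(4\Gamma_4-3\Gamma_2)+z^5(16\Gamma_6-20\Gamma_4+5\Gamma_2)\big]\Big|\le\frac{\sqrt2\,z^7}{1-z^2}\,\Gamma_1 .$$

The exact correlators of the infinite chain [14] are, to six decimals, $\Gamma_1=0.147716$, $\Gamma_2=0.060680$, $\Gamma_4=0.034653$ and $\Gamma_6=0.024447$. They give $|I-0.03994|<0.00054$, and (6) follows.

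---

We turn to the doped nearest-neighbour model on the square lattice. The argument works in any dimension $d\ge1$. Set $t=1$ and $J=2$. Then $H+2d\hat N=\sum_{\langle xy\rangle}w_{xy}$, where

$$w_{xy}=n_x+n_y-T_{xy}-2s_{xy}=1-\Pi_{xy}\ge0$$

and $\Pi_{xy}$ is the unitary that interchanges $a_x$ and $a_y$. This is the familiar supersymmetric form [12]. We allow an extended $s$-wave pair field, such as a neighbouring superconducting layer could supply. Let $\psi$ be any ground state of

$$K=\sum_{\langle xy\rangle}\Big[w_{xy}-\frac h{\sqrt2\,d}\big(B_{xy}+B^\dagger_{xy}\big)\Big]-\mu\hat N,\qquad\mu>0,\quad h\ge0 .$$

Write

$$\epsilon_k=2\sum_j(1-\cos k_j),\quad\xi_k=\epsilon_k-\mu,\quad\phi_k=\frac hd\sum_j\cos k_j,\quad E_k=\sqrt{\xi_k^2+\phi_k^2}.$$

The FS is the surface $\xi_k=0$. Equation (14) below shows that $n_k$ indeed drops there at low density. Constants $C$ depend only on $d$ and on any parameter shown as a subscript. We prove three statements.

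*(i) Let $h=0$ and fix $R>1$. For small $\mu$ and all sufficiently large $L$,*

$$\operatorname*{average}_{0<\epsilon_k\le R\mu}\big|G(k)-2\,\mathrm{sgn}(\mu-\epsilon_k)\big|\le C_R\,\mu^{1/4}.\tag{8}$$

*(ii) Let $h=0$, with any $\mu>0$. Then $\sum_{k\ne0}|\Delta_{k,0}|\le5$. Moreover, if $\sum_p\langle b_p^\dagger b_k\rangle f_p=\lambda Vf_k$ and $V^{-1}\sum_k|f_k|^2=1$, then off the FS*

$$\lambda|f_k|\le C\,\frac{\sqrt{n\,\epsilon_k(\epsilon_k+\mu)}}{|\epsilon_k-\mu|}+\frac C{\sqrt V}.\tag{9}$$

*(iii) Let $h=g\mu$ with any fixed $g>0$. For small $\mu$ and all $L\ge\mu^{-1/2}$,*

$$\max_k\Big|\Delta_k-\frac{\phi_k}{2E_k}\Big|\le C_g\,\mu^{1/12}.\tag{10}$$

The proofs need an estimate on the equation of motion and a local exclusion inequality. Let $\bar w=V^{-1}\sum_{\langle xy\rangle}\langle w_{xy}\rangle$. Comparison with the vacuum gives $\langle K\rangle\le0$. Since $|\langle B_{xy}\rangle|\le\langle n_x\rangle^{1/2}$, this implies

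$$\bar w\le\mu n+h\sqrt{2n}.\tag{11}$$

For fermionic operators we use the seminorm $\|X\|_\psi^2=\langle X^\dagger X+XX^\dagger\rangle$, in which cross terms on disjoint sites cancel. This use of anticommutators is standard in density-matrix bounds [15]. The first estimate is

$$[K,a^\dagger_{k\uparrow}]=\xi_ka^\dagger_{k\uparrow}-\phi_ka_{-k\downarrow}+X_k,\qquad\|X_k\|_\psi^2\le C\big[\epsilon_k\bar w+(\epsilon_k^2+h^2)n\big].\tag{12}$$

On a bond, $a_x^\dagger+a_y^\dagger$ commutes with $\Pi_{xy}$, while $D_\sigma^\dagger=a^\dagger_{x\sigma}-a^\dagger_{y\sigma}$ anticommutes with it. Hence

$$[w_{xy},a^\dagger_{k\uparrow}]=V^{-1/2}\big(e^{ik\cdot x}-e^{ik\cdot y}\big)D^\dagger_\uparrow(1-w_{xy}).$$

The operator $w_{xy}$ equals 2 on the triplets and on the states $D^\dagger_\sigma|0\rangle$, and vanishes on their orthogonal complement. As $D^\dagger_\uparrow D^\dagger_\downarrow=-\sqrt2B_{xy}^\dagger$, we get $D^\dagger_\uparrow w_{xy}=-\sqrt2B^\dagger_{xy}D_\downarrow$. Summing over bonds,

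$$\Big[\sum_{\langle xy\rangle}w_{xy},a^\dagger_{k\uparrow}\Big]=\epsilon_ka^\dagger_{k\uparrow}+\sqrt2\sum_j(1-e^{ik_j})F^{(j)},$$

where $F^{(j)}=V^{-1/2}\sum_xe^{ik\cdot x}F_x$ and $F_x=B^\dagger_{x,x+e_j}(a_{x\downarrow}-a_{x+e_j,\downarrow})$.

Only equal or adjacent bonds contribute to $\|F^{(j)}\|_\psi^2$. Since $F_x^\dagger F_x\le w_{x,x+e_j}$, the terms of type $F^\dagger F$ total at most $3\bar w$. For the remaining terms, label three consecutive sites $0,1,2$. Direct multiplication gives

$$F_0F_0^\dagger=2B^\dagger_{01}B_{01},\qquad F_1F_0^\dagger=-B^\dagger_{12}B_{01}-B^\dagger_{12}a_{2\downarrow}a^\dagger_{0\downarrow}B_{01}.$$

The last operator has norm at most one and acts only within the three-electron sector. So the terms of type $FF^\dagger$ are bounded by the lattice average of

$$\|(B_{01}-e^{-ik_j}B_{12})\psi\|^2+2\langle n_0n_1n_2\rangle\le2\|(B_{01}-B_{12})\psi\|^2+2\epsilon_k\langle n_1\rangle+2\langle n_0n_1n_2\rangle .$$

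On three sites, the kernel of $w_{01}+w_{12}$ consists of the permutation-invariant states. It is spanned by the vacuum, the uniform one-electron states, and $(B^\dagger_{01}+B^\dagger_{12}+B^\dagger_{02})|0\rangle$. Both $B_{01}-B_{12}$ and $n_0n_1n_2$ annihilate this kernel. The space is finite dimensional, so their contributions are at most $C\langle w_{01}+w_{12}\rangle$. Thus $\|F^{(j)}\|_\psi^2\le C(\bar w+\epsilon_kn)$.

In the pair-field term, $B^\dagger_{xy}$ commutes with every $a^\dagger$, and

$$\sqrt2\,[B_{xy},a^\dagger_{x\uparrow}]=a_{y\downarrow}-\big(a_{y\downarrow}n_{x\downarrow}+a_{y\uparrow}S_x^+\big).$$

The first term produces $-\phi_ka_{-k\downarrow}$. The operator in parentheses and its adjoint vanish when $x$ is empty, so its part of $X_k$ has squared seminorm at most $Ch^2n$. This proves (12).

A spin rotation and an adjoint give $[K,a_{-k\downarrow}]=-\xi_ka_{-k\downarrow}-\phi_ka^\dagger_{k\uparrow}$, up to a remainder obeying the same bound. Choose real $u,v$ with $u^2+v^2=1$, $u^2-v^2=\xi_k/E_k$ and $2uv=\phi_k/E_k$. Set

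$$\alpha=ua_{k\uparrow}-va^\dagger_{-k\downarrow},\qquad\beta=va^\dagger_{k\uparrow}+ua_{-k\downarrow}.$$

Then $[K,\alpha]=-E_k\alpha+X$, with $X$ bounded as in (12). If $K_0$ is the ground-state energy, $(K-K_0+E_k)\alpha\psi=X\psi$. Since $K\ge K_0$, and the same argument applies to $\beta$,

$$\|\alpha\psi\|,\ \|\beta\psi\|\le\eta_k,\qquad\eta_k^2=\frac{C\,[\epsilon_k\bar w+(\epsilon_k^2+h^2)n]}{E_k^2}.\tag{13}$$

At $h=0$ this bounds $\|a_{k\sigma}\psi\|$ outside the FS and $\|a^\dagger_{k\sigma}\psi\|$ inside it. In particular $\eta_0=0$, which establishes case (c). Using (11) and $\sum_\sigma\{a_{k\sigma},a^\dagger_{k\sigma}\}=2-\hat N/V$, we also obtain

$$\Big|n_k-\big(1-\tfrac n2\big)\theta(\mu-\epsilon_k)\Big|\le\eta_k^2\le\frac{C\,n\,\epsilon_k(\epsilon_k+\mu)}{(\epsilon_k-\mu)^2}\qquad(h=0).\tag{14}$$

The second estimate is a local exclusion inequality in the manner of Dyson and Lenard, obtained by the path comparison of Diaconis and Saloff-Coste [16]. Let $\Lambda$ be a cube of side $m\le L$, with $M=m^d$ sites, electron number $N_\Lambda$ and spin $\mathbf S_\Lambda$. Put $Q_\sigma=\sum_{x\in\Lambda}a_{x\sigma}$. Summing the definition of $w_{xy}$ over all pairs in $\Lambda$ gives

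$$\sum_{x<y}w_{xy}=MN_\Lambda-\sum_\sigma Q^\dagger_\sigma Q_\sigma-\tfrac14N_\Lambda^2-\tfrac12N_\Lambda+\mathbf S_\Lambda^2\ge(N_\Lambda-2)\big(M-\tfrac14N_\Lambda\big),$$

where we used $\sum_\sigma\{Q_\sigma,Q_\sigma^\dagger\}=2M-N_\Lambda$. The left side is nonnegative and commutes with $N_\Lambda$, so it is at least $\frac34M(N_\Lambda-2)_+$.

Next, $\langle w_{xy}\rangle=\frac12\|(1-\Pi_{xy})\psi\|^2$. Join $x$ to $y$ by changing one coordinate at a time. Then $\Pi_{xy}$ is a product of at most $2dm$ bond interchanges along this path, with each bond used at most twice. The triangle and Schwarz inequalities give $\langle w_{xy}\rangle\le4dm\sum_{\rm path}\langle w\rangle$. Each bond lies on at most $m^{d+1}$ paths. Averaging over translates of $\Lambda$, we find

$$\overline{\langle(N_\Lambda-2)_+\rangle}\le Cm^{d+2}\bar w,\qquad\text{and hence}\qquad n\le2m^{-d}+Cm^2\bar w .\tag{15}$$

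This also controls the structure factors. We have $N_\Lambda^2+\mathbf S_\Lambda^2\le4N_\Lambda+2M(N_\Lambda-2)_+$. The expectation of the left side, averaged over translates, is $V^{-1}\sum_q|\chi(q)|^2[N(q)+S(q)]$, where $\chi(q)=\sum_{x\in\Lambda}e^{iq\cdot x}$. Since $|\chi(q)|\ge(2m/\pi)^d$ when all $|q_j|\le\pi/m$,

$$\frac1V\sum_{|q_j|\le\pi/m}\big[N(q)+S(q)\big]\le C\big(nm^{-d}+m^2\bar w\big).\tag{16}$$

We can now prove (i). At $h=0$ we have $\bar w\le\mu n$. Taking $m$ to be a small multiple of $\mu^{-1/2}$ in (15) gives $n\le C\mu^{d/2}$. By (3) and (14),

$$\big|G(k)-2\,\mathrm{sgn}(\mu-\epsilon_k)\big|\le n+4\min(1,\eta_k^2)+\tfrac12N(k)+2S(k).$$

For large $L$, the region $\epsilon_k\le R\mu$ contains of order $V\mu^{d/2}$ momenta. In it $\eta_k^2\le C_R\mu^{d/2}(\epsilon_k/\mu-1)^{-2}$, so the second term has average $O(\mu^{d/4})$. With $m=\lfloor\mu^{-1/(d+2)}\rfloor$ and $\mu$ small, the region lies inside the cube of (16). The last two terms therefore have average $O(\mu^{d/(d+2)})$. This proves (8).

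The first part of (ii) follows from (3), because $n_k$, $N(k)$ and $S(k)$ are nonnegative with zone averages $n/2$, $n$ and $3n/4$. For the second part write $\lambda f_k=\langle Yb_k\rangle$, where

$$Y=\frac1V\sum_pf_pb_p^\dagger=\frac1V\sum_{x\ne y}\tilde f(x-y)B^\dagger_{xy},\qquad\sum_r|\tilde f(r)|^2=1,\qquad\|Y\|\le\sqrt2 .$$

Outside the FS, $\|b_k\psi\|\le\sqrt2\eta_k$ gives (9) at once. Inside it, move one annihilator of $b_k$ to the left of $Y$ and use $\|a^\dagger_{\pm k\sigma}\psi\|\le\eta_k$. To bound the commutator, note that $V[Y,a_{x\sigma}]$ consists of a bounded number of terms. Each is an on-site operator times a sum $\sum_{y\ne x}\tilde f(\pm(x-y))a^\dagger_{y\sigma'}$, whose norm is at most one. Thus $\|[Y,a_{k\sigma}]\|\le C/\sqrt V$, and (9) follows.

For (iii), Eq. (11) gives $\bar w\le C_g\mu\sqrt n$. Then (15) with $m=\lfloor\mu^{-1/(d+2)}\rfloor$ gives $n\le C_g\mu^{1/3}$. For small $\mu$ we have $\phi_k\ge h/2$ when $\epsilon_k\le2\mu$, and $\xi_k\ge(\epsilon_k+\mu)/3$ otherwise. Hence $\epsilon_k+\mu\le C_gE_k$, and (13) yields $\eta_k^2\le C_g\sqrt n$ for all $k$. Finally, $a_{k\uparrow}=u\alpha+v\beta^\dagger$ and $a^\dagger_{-k\downarrow}=u\beta^\dagger-v\alpha$, so

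$$\Delta_k=uv\,\langle\{\beta,\beta^\dagger\}\rangle+O(\eta_k),\qquad\{\beta,\beta^\dagger\}=1-\frac{v^2\hat N_\downarrow+u^2\hat N_\uparrow}V .$$

Therefore $\Delta_k=uv+O(n+\eta_k)$, which proves (10).

These statements bear directly on the proposal of Ref. [3]. By (i), the sign change does lie at the FS of the dilute infinite square lattice, and the limiting profile is a step from $+2$ to $-2$. Its $s$-wave symmetry says nothing about the order parameter, because $\Delta_{k,0}$ has that symmetry in every state invariant under the point group.

By (ii), the step is not a condensate term. A term $\Delta_k\Delta_0^*$ of order one would make $\sum_k|\Delta_{k,0}|$ grow like $V$. Furthermore, (9) shows that any condensate wave function in Yang's sense [17], meaning $\lambda$ of order one, is $O(|k|)$ at the zone centre as $V\to\infty$. At $J=2t$ this excludes the RVB form $\cos k_x+\cos k_y$ for every $\mu>0$.

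By (iii), $\Delta_k$ on the FS approaches $1/2$, the largest value possible for any fermion state, however small $h/\mu$ is chosen. The constraint $\sum_k\Delta_k=0$ still holds, since the peak occupies a small fraction of the zone and is balanced by a small amplitude elsewhere. Infinite repulsion is therefore compatible with a finite gap function on the FS, even in one dimension.

---

In conclusion, the identity (2) replaces the small-cluster evidence for a sign change at the FS by results in the thermodynamic limit. These cover all dopings of the inverse-square chain, and low densities of the nearest-neighbour model at $J=2t$ in any dimension. In both cases the sign change comes from the term $4n_k$ in (3). In the two half-filled chains that term is constant, and the zero misses the FS.

We have not treated the doped nearest-neighbour model at $J\ne2t$, or the Hubbard model at finite $U$. Statement (i) leaves unresolved a thin shell around the FS, whose relative width vanishes with the density. The pairing in (iii) is induced by a field, and we make no claim that the model orders spontaneously.
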